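\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mtp}{\mathrm{MTP}_2}

\title{Rate and Shape of the Maximum Likelihood Estimator\\ for Totally Positive Log-Concave Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
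We consider log-concave densities on $\R^d$ that are also totally positive ($\mtp$) or log-$L^\natural$-concave (LLC). Robeva, Sturmfels, Tran and Uhler proved that the maximum likelihood estimator (MLE) exists and is consistent in these models. They left its rate open, and they conjectured that its logarithm is always a tent function. We show that for $d\ge3$ the minimax rate in squared Hellinger distance is $n^{-4/(d+4)}$ in both models, against $n^{-2/(d+1)}$ under log-concavity alone. The MLE attains this rate for $d=3$, and up to a logarithm for $d=4$. For $d\ge5$ its worst-case risk is of exact order $n^{-2/d}$. We also disprove the conjecture under $\mtp$ in every dimension $d\ge 3$. For an open dense set of true densities, almost surely, the logarithm of the MLE is eventually never a tent function.
\end{abstract}

\section{Introduction}

Suppose that we observe independent random vectors $X_1,\dots,X_n\in\R^d$, $d\geq 2$, with a common unknown density $f_0$. A shape constraint $f_0\in\cC$ allows us to estimate $f_0$ without a tuning parameter, by solving
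\begin{equation}\label{eq:mle}
\text{maximize}\quad \frac1n\sum_{i=1}^n\log f(X_i)\qquad\text{such that}\quad f\in\cC .
\end{equation}
Errors will be measured in the squared Hellinger distance $h^2(f,g)=\int(\sqrt f-\sqrt g)^2$.

The best understood multivariate constraint is log-concavity. Cule, Samworth and Stewart \cite{CSS} showed that the log-concave MLE is a \emph{tent density}: its logarithm is a minimum of finitely many affine functions on a polytope, and is $-\infty$ elsewhere. Kim and Samworth \cite{KS} proved that no estimator has worst-case risk of smaller order than $n^{-2/(d+1)}$ over this class. The MLE achieves that rate up to logarithms \cite{KS,KDR}. For $d\ge3$ it is slower than the rate $n^{-4/(d+4)}$ for densities with two bounded derivatives. Faster rates for some subclasses in dimensions two and three were found in \cite{FGKS}.

Here we add a constraint of positive dependence. A function $\phi:\R^d\to[-\infty,\infty)$ is \emph{supermodular} if
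$$\phi(x)+\phi(y)\ \le\ \phi(x\wedge y)+\phi(x\vee y)\qquad\text{for all }x,y,$$
where $\wedge$ and $\vee$ act coordinatewise. It is \emph{$L^\natural$-concave} if its \emph{lift} $\tilde\phi(x_0,x)=\phi(x-x_0\one)$ is supermodular on $\R^{d+1}$, where $\one=(1,\dots,1)$; see \cite{Murota}. A density is $\mtp$ if its logarithm is supermodular, and LLC if its logarithm is $L^\natural$-concave. We write $\cF_d$ for the log-concave $\mtp$ densities and $\cL_d\subset\cF_d$ for the log-concave LLC densities. Log-concave densities are always taken in their upper semicontinuous version, which preserves both constraints.

Robeva, Sturmfels, Tran and Uhler \cite{RSTU} introduced problem \eqref{eq:mle} for these two classes. By their Theorem 1.1, the MLE $\hat f_n$ almost surely exists and is unique once $n\ge3$, and it is consistent in the Attouch--Wets metric. They asked for its rate of convergence. They also conjectured that it is always a tent density, with the tent poles not restricted to the sample. They proved this for planar and binary samples under $\mtp$, and for rational samples under LLC. Rates for H\"older smooth $\mtp$ densities on a square were obtained in \cite{HMRR}, but we know of no earlier work that determines them for $\cF_d$ or $\cL_d$ with $d\geq3$.

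\medskip
\noindent\textbf{Results.} Our main result replaces consistency by risk bounds that are uniform over the whole class. Nothing is assumed about the support, smoothness or covariance of $f_0$. We write $a\asymp b$ if $a/b$ lies between two positive constants that depend only on $d$.

\begin{theorem}[Rate of the MLE]\label{thm:mle}
Let $\cC$ be $\cF_d$ or $\cL_d$, let $n\ge3$, and set $R_n=\sup_{f_0\in\cC}\E\,h^2(\hat f_n,f_0)$.
\begin{itemize}
\item If $d=3$, or if $\cC=\cL_2$, then $R_n\asymp n^{-4/(d+4)}$.
\item If $d=4$, or if $\cC=\cF_2$, then $c\,n^{-4/(d+4)}\le R_n\le C\,n^{-4/(d+4)}\log n$.
\item If $d\ge5$, then $R_n\asymp n^{-2/d}$.
\end{itemize}
If $r_n$ denotes the upper rate in each case, then $h^2(\hat f_n,f_0)=O(r_n)$ almost surely for every $f_0\in\cC$.
\end{theorem}

\begin{theorem}[Minimax rate]\label{thm:minimax}
Let $\cC=\cF_d$ with $d\ge3$, or $\cC=\cL_d$ with $d\ge2$. Then
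$$\inf_{\tilde f_n}\ \sup_{f_0\in\cC}\ \E\,h^2(\tilde f_n,f_0)\ \asymp\ n^{-4/(d+4)},$$
where the infimum runs over all estimators. The lower bound also holds for $\cF_2$.
\end{theorem}

Thus total positivity removes the whole gap between log-concave and twice differentiable densities. For every $d\ge3$ the rate of the MLE is polynomially faster than $n^{-2/(d+1)}$. Yet for $d\ge5$ it is not minimax optimal, unlike that of the log-concave MLE. Our last result concerns its shape.

\begin{theorem}[The tent conjecture fails]\label{thm:tent}
Let $d\ge3$. The tent densities in $\cF_d$ form a nowhere dense subset of the metric space $(\cF_d,h)$. For every $f_0$ outside their closure, almost surely, the $\mtp$ log-concave MLE is not a tent density for any sufficiently large $n$.
\end{theorem}

\begin{remark}
It follows that, for all large $n$, the samples whose MLE is not a tent density contain a set of positive Lebesgue measure. This refutes \cite[Conjectures 5.5 and 5.6]{RSTU}. Combined with the planar case in \cite{RSTU}, it shows that the conjecture holds under $\mtp$ exactly when $d\le2$. Moreover, \emph{every} estimator whose values are $\mtp$ tent densities is inconsistent on an open dense subset of $\cF_d$.
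\end{remark}

Our entropy bound rests on the results of Gao and Wellner \cite{GW} for polytopes. Inscribed polygons and layers of level sets were used for such bounds in \cite{GW,DW,KS}. The lower bound for $d\ge5$ adapts an idea of Kur, Gao, Guntuboyina and Sen \cite{KGGS} from convex regression, namely to use a true function with about $\sqrt n$ affine pieces. Their bound loses a logarithmic factor, which we avoid.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:level} describes the level sets of our densities and bounds the entropy of the two classes. Section~\ref{sec:risk} contains the ingredients for the risk bounds. Section~\ref{sec:shape} presents the conservation law behind Theorem~\ref{thm:tent}, and Section~\ref{sec:disc} lists what remains open. The longer proofs are in the appendices.

Throughout, $|\cdot|$ is Lebesgue measure, $P_0$ is the law with density $f_0$, and $P_n$ is the empirical measure. The positive constants $c,C$ may change from line to line. They depend only on $d$ and on the fixed parameters of the statement at hand. Probabilities of exceptional events are outer probabilities.

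\section{Level sets and entropy}\label{sec:level}

The slow rate under log-concavity comes from the many possible shapes of a convex body in $\R^d$. Total positivity reduces these to planar shapes.

\begin{definition}
A \emph{cylinder} is a set $\pi^{-1}(K)$, where $\pi$ is the orthogonal projection of $\R^d$ onto a two-dimensional subspace, called the \emph{base plane}, and $K$ is compact and convex.
\end{definition}

For a log-concave density $e^\phi$, put $M=\max\phi$ and $U_t=\{\phi\ge M-t\}$. The sets $U_t$ need not be closed under $\wedge$ and $\vee$. However, a quantitative form of the 2-D Projections Theorem \cite{BP,Topkis76} applies to them. Let $\pi_{ij}(x)=(x_i,x_j)$.

\begin{lemma}\label{lem:sandwich}
Let $e^\phi\in\cF_d$ and $Q_t=\bigcap_{i<j}\pi_{ij}^{-1}(\pi_{ij}U_t)$. Then $U_t\subseteq Q_t\subseteq U_{d(d-1)t}$. If $e^\phi\in\cL_2$, then there is also an intersection $Q_t$ of three strips, defined by bounds on $x_1$, $x_2$ and $x_1-x_2$, with $U_t\subseteq Q_t\subseteq U_{6t}$.
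\end{lemma}

\begin{proof}
Let $z\in Q_t$. For $i\ne j$ choose $y^{ij}\in U_t$ that agrees with $z$ in coordinates $i$ and $j$. The point $\bigwedge_{j\ne i}y^{ij}$ is at most $z$ and has $i$-th coordinate $z_i$. Hence $z=\bigvee_i\bigwedge_{j\ne i}y^{ij}$. The function $G=M-\phi$ is nonnegative, so supermodularity bounds both $G(x\wedge y)$ and $G(x\vee y)$ by $G(x)+G(y)$. Therefore $G(z)\le d(d-1)t$. For $\cL_2$, apply this argument to the lift $\tilde\phi$ on $\R^3$ and restrict to $x_0=0$.
\end{proof}

A set like $Q_t$ can be cut economically into polytopes of bounded complexity.

\begin{lemma}\label{lem:cut}
Let $p>1/3$, and let $Q$ be the intersection of a cube $B$ with $\binom d2$ cylinders. Up to a null set, $Q$ is a countable union of polytopes $P_\alpha$ with disjoint interiors, each with at most $2d+3\binom d2$ facets, such that $\sum_\alpha|P_\alpha|^p\le C|B|^p$.
\end{lemma}

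Let $H(\epsilon,\mathcal G)$ be the logarithm of the least number of brackets $[l,u]$ with $\|u-l\|_{L^2}\le\epsilon$ that cover a class $\mathcal G$ of functions. For densities, $H_h(\epsilon,\mathcal G)$ is defined in the same way with $h(l,u)\le\epsilon$. Our classes are not affinely invariant, so we need a bound that is uniform over changes of coordinates. For an affine bijection $T$ and $A\ge1$, put
$$E_A(x)=Ae^{-\|x\|/A},\qquad \cC(T,A)=\{f\le E_A:\ f\text{ is the density of }TX,\ X\text{ has a density in }\cC\}.$$

\begin{theorem}\label{thm:entropy}
Let $\cC=\cF_d$ with $d\ge3$, or $\cC=\cL_d$ with $d\ge2$. For all $T$ and $0<\epsilon\le1$,
$$H_h(\epsilon,\cC(T,A))\le C\epsilon^{-d/2},$$
where $C$ depends only on $d$ and $A$. For $\cF_2$ the bound holds with an extra factor $\log^{3/2}(2/\epsilon)$.
\end{theorem}

For comparison, the nearly isotropic log-concave densities have entropy of order at least $\epsilon^{-(d-1)}$ \cite{KS}. Lemma~\ref{lem:cut} and Theorem~\ref{thm:entropy} are proved in Appendix~\ref{app:level}.

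\section{The risk of the MLE}\label{sec:risk}

To use Theorem~\ref{thm:entropy}, we must know that the MLE lies below a fixed envelope.

\begin{lemma}\label{lem:envelope}
For every $A_0$ there is an $A\geq A_0$ with the following property. If $f_0\le E_{A_0}$, then with probability at least $1-Cn^{-2}$, every log-concave density $f$ with $P_n\log f\ge P_n\log f_0$ satisfies $f\le E_A$.
\end{lemma}

The lower bounds come from two families of LLC densities on $[0,1]^d$. In both we set $x_0=0$ and $q(x)=\sum_{0\le i<j\le d}(x_i-x_j)^2$.

\begin{example}[Perturbed Gaussians]\label{ex:bumps}
Fix a smooth function $b\ge0$, not identically zero, with compact support in $(0,1)^d$ and with $|\partial_i\partial_jb|\le1/d$ for all $i,j$. Divide $[0,1]^d$ into $N^d$ equal cubes, indexed by $z\in\{0,\dots,N-1\}^d$. For $\sigma=(\sigma_z)$ with $\sigma_z\in\{0,1\}$ put
$$\beta_\sigma(x)=N^{-2}\sum_z\sigma_z\,b(Nx-z),\qquad f_\sigma\ \propto\ e^{-q-\beta_\sigma}\quad\text{on }[0,1]^d.$$
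The Hessian of $q$ has off-diagonal entries $-2$ and row sums $2$. So the Hessian of $q+\beta_\sigma$ has negative off-diagonal entries and positive row sums. It follows that $\log f_\sigma$ is concave and that its lift has nonnegative mixed partial derivatives. The domain of the lift is convex and closed under $\wedge$ and $\vee$. Integrating over the parallelogram with vertices $x\wedge y,x,x\vee y,y$ shows that the lift is supermodular. Hence $f_\sigma\in\cL_d$.\qed
\end{example}

\begin{example}[A tent density with many pieces]\label{ex:pieces}
Let $\theta_m$ be the piecewise linear interpolant of $t^2$ at the points of $\frac1m\mathbb Z$, and put
$$q_m(x)=\sum_{0\le i<j\le d}\theta_m(x_i-x_j),\qquad f^{(m)}\ \propto\ e^{-q_m}\quad\text{on }[0,1]^d.$$
A concave function of a difference of two coordinates is supermodular, so $f^{(m)}\in\cL_d$. We have $0\le q_m-q\le Cm^{-2}$, and $c\le f^{(m)}\le C$ on the cube. The hyperplanes $x_i-x_j\in\frac1m\mathbb Z$ cut the cube into $d!\,m^d$ simplices of equal volume, and $q_m$ is affine on each.\qed
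\end{example}

When $m^d$ is of order $\sqrt n$, no density close to $f^{(m)}$ fits the sample as well as a suitable $f_\sigma$.

\begin{proposition}\label{prop:local}
Let $d\ge5$ and $B\geq1$. There are constants $\kappa,c_1,C>0$ as follows. If $n$ is large and $f_0=f^{(m)}$ with $m=\lceil\kappa n^{1/(2d)}\rceil$, then with probability at least $1/2$ both of these statements hold:
\begin{itemize}
\item[(a)] Some $f\in\cL_d$ satisfies $P_n\log(f/f_0)\ge2c_1n^{-2/d}$.
\item[(b)] Every log-concave density $f\le B$ satisfies, with $h=h(f,f_0)$,
$$P_n\log(f/f_0)\le C\,(h^2+h\,n^{-1/d})+c_1n^{-2/d}.$$
\end{itemize}
\end{proposition}

Appendix~\ref{app:risk} proves these results and deduces Theorems~\ref{thm:mle} and~\ref{thm:minimax}.

\section{The shape of the MLE}\label{sec:shape}

Since the MLE is consistent, the tent conjecture would imply that every density in $\cF_d$ is a limit of $\mtp$ tent densities. We now exhibit an obstruction to this.

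Let $\Omega=(-1,1)^3$. Suppose that $\phi:\Omega\to\R$ is supermodular and is a minimum of finitely many affine functions. Its regions of linearity meet along convex polygons $W$, called \emph{walls}. In the sense of distributions,
\begin{equation}\label{eq:hess}
-D^2\phi=\sum_Wv_Wv_W^{T}\,\mathcal H^2|_W ,
\end{equation}
where $v_W\neq0$ is normal to $W$ and $\mathcal H^2$ is area measure. Supermodularity means $\partial_i\partial_j\phi\ge0$ for $i\ne j$. So each $v=v_W$ has $v_iv_j\le0$ for $i\neq j$, and hence has at most two nonzero entries. This is the bimonotonicity of \cite[Theorem 5.1]{RSTU}.

\begin{definition}
A wall has \emph{type $ij$} if $v_iv_j<0$. Its \emph{slope} is then $s_{ij}=|v_i/v_j|$. The positive measure $\mu_{ij}=\partial_i\partial_j\phi$ is carried by the walls of type $ij$, and we define the signed measure $\nu_{ij}=(\log s_{ij})\,\mu_{ij}$.
\end{definition}

\begin{theorem}[Conservation of slopes]\label{thm:law}
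For every such $\phi$ we have, as distributions on $\Omega$,
\begin{equation}\label{eq:law}
\partial_3\nu_{12}+\partial_1\nu_{23}+\partial_2\nu_{31}=0.
\end{equation}
\end{theorem}

\begin{proof}
Let $W$ have type $12$, so that $e_3$ is tangent to $W$. By the divergence theorem in the plane of $W$, the distribution $\partial_3(\mathcal H^2|_W)$ is a linear combination of the length measures on those edges of $W$ that are not parallel to $e_3$. Let $u$ be the direction of such an edge. Then $(u_1,u_2)\ne0$ and $v_1u_1+v_2u_2=0$. Hence $u_1u_2>0$, and the slope of $W$ is $s_{12}=u_2/u_1$. In particular, the slope is determined by the edge.

It follows that $\tau=\partial_1\partial_2\partial_3\phi=\partial_3\mu_{12}$ is a signed measure without atoms, carried by finitely many lines. Let $\ell$ range over the lines on which the restriction $\tau|_\ell$ is nonzero, and let $u^\ell$ be the direction of $\ell$. Then $u^\ell_1u^\ell_2>0$, and
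$$\partial_3\nu_{12}=\sum_\ell\log(u^\ell_2/u^\ell_1)\,\tau|_\ell .$$
The same measure $\tau$ equals $\partial_1\mu_{23}$ and $\partial_2\mu_{31}$, so the cyclic permutations of this formula hold too. Their sum vanishes, because $(u_2/u_1)(u_3/u_2)(u_1/u_3)=1$.
\end{proof}

The slopes are not visible in a general limit of such functions. They become visible where the limit is affine in some positive direction, since all walls must then nearly contain that direction.

\begin{example}\label{ex:star}
Define a continuous function $\phi_*$ on $[-1,1]^3$ by
$$-\phi_*(x)=\begin{cases}(x_2-\tfrac12x_1)^2+\tfrac34(x_1-2x_3)^2+3x_3&\text{if }x_3\ge0,\\[2pt](x_1-\tfrac12x_2)^2+\tfrac34(x_2-2x_3)^2-3x_3&\text{if }x_3\le0.\end{cases}$$
Both formulas give $x_1^2-x_1x_2+x_2^2$ at $x_3=0$. Each piece of $\phi_*$ is concave, and $\partial_3\phi_*$ drops by $6-3x_1+3x_2\ge0$ across $x_3=0$. So $\phi_*$ is concave. It is supermodular, because up to functions of one variable it equals
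$$x_1x_2+3x_1\max(x_3,0)+3x_2\min(x_3,0).$$
It is affine in the direction $u^+=(2,1,1)$ where $x_3>0$, and in the direction $u^-=(1,2,1)$ where $x_3<0$.\qed
\end{example}

An approximation of $\phi_*$ would need $s_{12}\approx1/2$ above the plane $x_3=0$ and $s_{12}\approx2$ below it. The law \eqref{eq:law} forbids this jump.

\begin{proposition}\label{prop:gap}
There is an $\epsilon_0>0$ such that $\sup_\Omega|\phi-\phi_*|\ge\epsilon_0$ whenever $\phi$ is supermodular and is a minimum of finitely many affine functions.
\end{proposition}

We prove this in Appendix~\ref{app:tent}. Theorem~\ref{thm:tent} then follows by inserting a small copy of $\phi_*$ into an arbitrary density.

\section{Discussion}\label{sec:disc}

Several questions are not settled here. Theorem~\ref{thm:mle} leaves a factor $\log n$ undetermined when $d=4$ and for $\cF_2$. In the latter case the same gap remains for the minimax rate. The estimator behind Theorem~\ref{thm:minimax} searches a Hellinger net, and a practical optimal estimator for $d\ge5$ would be of interest.

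Theorem~\ref{thm:tent} does not give the smallest sample for which the $\mtp$ MLE fails to be a tent density. Nor does it decide the LLC case for irrational samples. There all slopes $s_{ij}$ equal one, and \eqref{eq:law} carries no information. Finally, the theorem has a consequence for computation. For $d\ge3$, a consistent algorithm must either allow curved log-densities or impose total positivity only approximately.

\begin{thebibliography}{99}\small
\bibitem{BP} K.~Baker and A.~Pixley, Polynomial interpolation and the Chinese remainder theorem for algebraic systems, \emph{Math. Z.} 143 (1975).
\bibitem{Birge} L.~Birg\'e, Approximation dans les espaces m\'etriques et th\'eorie de l'estimation, \emph{Z. Wahrsch. Verw. Gebiete} 65 (1983).
\bibitem{CSS} M.~Cule, R.~Samworth and M.~Stewart, Maximum likelihood estimation of a multi-dimensional log-concave density, \emph{J. R. Stat. Soc. B} 72 (2010).
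\bibitem{DW} C.~Doss and J.~Wellner, Global rates of convergence of the MLEs of log-concave and $s$-concave densities, \emph{Ann. Statist.} 44 (2016).
\bibitem{Dudley} R.~Dudley, \emph{Uniform Central Limit Theorems}, Cambridge University Press, 1999.
\bibitem{FGKS} O.~Feng, A.~Guntuboyina, A.~Kim and R.~Samworth, Adaptation in multivariate log-concave density estimation, \emph{Ann. Statist.} 49 (2021).
\bibitem{GW} F.~Gao and J.~Wellner, Entropy of convex functions on $\R^d$, \emph{Constr. Approx.} 46 (2017). Numbering as in arXiv:1502.01752.
\bibitem{vdG} S.~van de Geer, \emph{Empirical Processes in M-Estimation}, Cambridge University Press, 2000.
\bibitem{HMRR} J.-C.~H\"utter, C.~Mao, P.~Rigollet and E.~Robeva, Optimal rates for estimation of two-dimensional totally positive distributions, \emph{Electron. J. Stat.} 14 (2020).
\bibitem{KS} A.~Kim and R.~Samworth, Global rates of convergence in log-concave density estimation, \emph{Ann. Statist.} 44 (2016).
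\bibitem{KDR} G.~Kur, Y.~Dagan and A.~Rakhlin, Optimality of maximum likelihood for log-concave density estimation and bounded convex regression, arXiv:1903.05315.
\bibitem{KGGS} G.~Kur, F.~Gao, A.~Guntuboyina and B.~Sen, Convex regression in multidimensions: suboptimality of least squares estimators, arXiv:2006.02044.
\bibitem{LeCam} L.~Le Cam, Convergence of estimates under dimensionality restrictions, \emph{Ann. Statist.} 1 (1973).
\bibitem{Murota} K.~Murota, \emph{Discrete Convex Analysis}, SIAM, 2003.
\bibitem{RSTU} E.~Robeva, B.~Sturmfels, N.~Tran and C.~Uhler, Maximum likelihood estimation for totally positive log-concave densities, \emph{Scand. J. Stat.} 48 (2021). Numbering as in arXiv:1806.10120.
\bibitem{Rock} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{RS} C.~A.~Rogers and G.~C.~Shephard, Convex bodies associated with a given convex body, \emph{J. London Math. Soc.} 33 (1958).
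\bibitem{Topkis76} D.~Topkis, The structure of sublattices of the product of $n$ lattices, \emph{Pacific J. Math.} 65 (1976).
\bibitem{Topkis98} D.~Topkis, \emph{Supermodularity and Complementarity}, Princeton University Press, 1998.
\bibitem{Tsy} A.~Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.
\bibitem{WS} W.~H.~Wong and X.~Shen, Probability inequalities for likelihood ratios and convergence rates of sieve MLEs, \emph{Ann. Statist.} 23 (1995).
\end{thebibliography}

\appendix

\section{Proofs of results in Section 2}\label{app:level}

Let $\cB(Q)$ be the class of concave functions $Q\to[-1,1]$. We use four known facts.
\begin{itemize}
\item[(A1)] If $P\subset\R^d$ is a polytope with at most $k$ facets, then $H(\epsilon|P|^{1/2},\cB(P))\le C_{d,k}\,\epsilon^{-d/2}$ for all $\epsilon>0$ \cite[Theorem 1.1]{GW}.
\item[(A2)] If $Q$ is a compact convex subset of the unit square, then $H(\epsilon,\cB(Q))\le C\epsilon^{-1}\log^{3/2}(2/\epsilon)$ for $\epsilon\le1$ \cite[Theorem 1.5]{GW}.
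\item[(A3)] For $\delta\le\rho$, the compact convex subsets $K$ of a planar disc of radius $\rho$ are covered by $\exp(C\rho/\delta)$ brackets $K^-\subseteq K\subseteq K^+$ with $|K^+\setminus K^-|\le\delta^2$ \cite[Corollary 8.4.2]{Dudley}. Passing to closed convex hulls, we may take each $K^-$ compact and convex, or empty.
\item[(A4)] If $P\subset\R^d$ is a convex body and $\pi$ is an orthogonal projection onto a plane, then every fiber of $\pi$ in $P$ has $(d-2)$-volume at most $\binom d2|P|/|\pi P|$ \cite{RS}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
We first cut a planar convex body $K$, up to a null set, into triangles $\Theta$ with
\begin{equation}\label{eq:tri}
\sum_\Theta|\Theta|^p\le C|K|^p .
\end{equation}
By affine invariance and John's theorem, we may assume that $K$ lies between concentric discs of radii $1$ and $2$. Arc length plus turning angle is a measure on $\partial K$ of mass at most $6\pi$. So there are nested inscribed polygons $G_0\subseteq G_1\subseteq\cdots$, where $G_k$ has at most $C2^k$ vertices and each open arc between consecutive vertices has length and turning angle at most $2^{-k}$. The cap of $K$ bounded by such an arc and its chord has area at most $8^{-k}$. Thus the polygons exhaust $K$ up to a null set, and $G_{k+1}\setminus G_k$ splits into at most $C2^k$ triangles of area at most $8^{-k}$. Since $p>1/3$, the series $\sum_k2^k8^{-kp}$ converges. This proves \eqref{eq:tri}.

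Now let $P$ be a polytope and let $\pi^{-1}(K)$ be a cylinder. Apply \eqref{eq:tri} to $K\cap\pi P$. This cuts $P\cap\pi^{-1}(K)$ into the polytopes $P\cap\pi^{-1}(\Theta)$, each with at most three more facets than $P$. By (A4),
$$\sum_\Theta|P\cap\pi^{-1}(\Theta)|^p\le C\,\frac{|P|^p}{|\pi P|^p}\sum_\Theta|\Theta|^p\le C|P|^p .$$
Start from $P=B$, and apply this step to every current piece, once for each cylinder.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $d\ge3$, and let $Q$ and $B$ be as in Lemma~\ref{lem:cut}. Then $H(\epsilon|B|^{1/2},\cB(Q))\le C\epsilon^{-d/2}$.
\end{lemma}

\begin{proof}
Scale so that $|B|=1$. Take $p=d/(d+4)$, which exceeds $1/3$ because $d\ge3$. Put $v_\alpha=|P_\alpha|$ and $S=\sum v_\alpha^p\le C$. On $P_\alpha$ use brackets of size $\epsilon_\alpha$, where $\epsilon_\alpha^2=\epsilon^2v_\alpha^p/S$. On the remaining null set use $[-1,1]$. The combined brackets have size at most $\epsilon$. Since $(1-p)d/4=p$, fact (A1) bounds the logarithm of their number by
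\[C\sum_\alpha(v_\alpha^{1/2}/\epsilon_\alpha)^{d/2}=C\epsilon^{-d/2}S^{d/4}\sum_\alpha v_\alpha^p\le C\epsilon^{-d/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Suppose first that $d\ge3$. It suffices to treat $\cF_d$. Let $e^\phi\in\cF_d(T,A)$. Then $|M|\le C$, because $1\le\int\min(e^M,E_A)$ and $e^M\le A$. For integers $k\geq1$, Lemma~\ref{lem:sandwich} gives sets $Q_k\supseteq U_k$ on which $|\phi|\le Ck$. Each $Q_k$ is an intersection of $\binom d2$ cylinders whose base planes depend only on $T$. By the envelope, $Q_k$ lies in a fixed cube $B_k$ of side $Ck$, and the bases of the cylinders lie in fixed discs of radius $Ck$.

Put $J=\lceil4\log(2/\epsilon)\rceil$ and $\epsilon_k=\epsilon e^{k/4}/4$, so that $\epsilon_k\le1$ for $k\le J$. For each $k\le J$ we make two choices.
\begin{enumerate}
\item Bracket the bases by (A3) and intersect with $B_k$. This gives $Q_k^-\subseteq Q_k\subseteq Q_k^+$ with $|Q_k^+\setminus Q_k^-|\le\epsilon_k^2$. There are at most $\exp(Ck^C\epsilon_k^{-1})$ possible pairs.
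\item Given $Q_k^-$, choose a bracket $[l_k,u_k]$ of size $\epsilon_k$ for $\phi$ on $Q_k^-$. By Lemma~\ref{lem:Q} there are at most $\exp(Ck^C\epsilon_k^{-d/2})$ possibilities.
\end{enumerate}
The logarithm of the total number of choices is at most $C\epsilon^{-d/2}\sum_kk^Ce^{-k/4}\le C\epsilon^{-d/2}$.

These choices determine a bracket for $e^\phi$. Given $x$, let $k\le J$ be least with $x\in Q_k^+$. Then $k=1$ or $x\notin U_{k-1}$, so $\phi(x)\le C-k$. If $x\in Q_k^-$, use
$$\bigl[\,e^{\min(l_k(x),\,C-k)},\ e^{\min(u_k(x),\,C-k)}\,\bigr].$$
If $x\notin Q_k^-$, use $[0,e^{C-k}]$. If there is no such $k$, use $[0,\min(e^{C-J},E_A(x))]$. The squared Hellinger size of this bracket is at most
$$C\sum_{k\le J}e^{-k}\epsilon_k^2+CJ^de^{-J}\le C\epsilon^2 .$$
Rescaling $\epsilon$ completes the case $d\ge3$.

For $\cF_2$, replace Lemma~\ref{lem:Q} by (A2). For $\cL_2$, take $Q_k$ to be the intersection of three strips from Lemma~\ref{lem:sandwich}. In step 1, round the edges of the strips inward and outward to a grid of width $c\epsilon_k^2/k$. This leaves polynomially many choices in $k/\epsilon_k$. Then $Q_k^-$ is a polygon with a bounded number of sides, and (A1) applies in step 2.
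\end{proof}

\section{Proofs of Theorems 1.1 and 1.2}\label{app:risk}

Besides Fano's inequality and the Varshamov--Gilbert bound \cite[Chapter 2]{Tsy}, we use the following results.
\begin{itemize}
\item[(B1)] There is an $A_0=A_0(d)$ such that $f\le E_{A_0}$ for every log-concave density $f$ whose mean has norm at most $1$ and whose covariance has eigenvalues in $[\frac12,\frac32]$ \cite[Section 3.2]{KS}.
\item[(B2)] There are absolute constants $c,C$ as follows. Suppose that a class $\mathcal G$ of densities satisfies $\int_{\epsilon^2/256}^{\sqrt2\epsilon}H_h(cu,\mathcal G)^{1/2}\,du\le c\sqrt n\,\epsilon^2$. Then, with probability at least $1-Ce^{-cn\epsilon^2}$, every $f\in\mathcal G$ with $P_n\log f\ge P_n\log f_0$ has $h(f,f_0)<\epsilon$ \cite[Theorem 1]{WS}.
\item[(B3)] If $n\epsilon^2\ge1$ and $\mathcal G$ is covered by $e^{n\epsilon^2}$ Hellinger balls of radius $\epsilon$, then some estimator has risk at most $C\epsilon^2$ uniformly over $\mathcal G$ \cite{LeCam,Birge}.
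\item[(B4)] Suppose that a class of functions bounded by $1$ has $L^2(P)$-bracketing entropy at most $C\epsilon^{-\alpha}$, with $\alpha>2$. Then the empirical measure $P_j$ of $j$ samples from $P$ satisfies $\E\sup_g|(P_j-P)g|^2\le Cj^{-2/\alpha}$. This is \cite[Theorem 5.11]{vdG}, applied at the level $Cj^{-1/\alpha}$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:envelope}]
The bound $f_0\le E_{A_0}$ gives $P_0(\log f_0)^4\le C$. It also gives constants $\rho,\delta$ such that $\{\|x\|>\rho\}$ and every slab of width $\delta$ have $P_0$-measure at most $1/8$. Apply Markov's inequality with fourth moments, and the Vapnik--Chervonenkis inequality. With probability at least $1-Cn^{-2}$, we have $P_n\log f_0\ge-C$, and all these sets have $P_n$-measure at most $1/5$. We work on this event.

Let $f=e^\phi$ satisfy $P_n\phi\ge-C$, and put $t=\max\{1,2(M-P_n\phi)\}$. Then $P_n(U_t)\ge1/2$. So the convex set $U_t\cap\{\|x\|\le\rho\}$ lies in no slab of width $\delta$. By John's theorem it contains a ball of radius $c$, with center $z$, say. By concavity $U_1$ contains a copy of $U_t$ scaled by $1/t$, whence $1\ge c\,e^{M}t^{-d}$. Since $t\le C+2\max(M,0)$, this forces $M\le C$ and $t\le C$. Also $M\ge P_n\phi\ge-C$. Thus $\phi\ge-C_1$ on the ball, for a constant $C_1$.

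If $\phi(y)\ge-C_1-1$, then the same bound holds on the convex hull of $y$ and the ball. This hull has volume at least $c\|y-z\|$, so $\|y-z\|<C_2$ for a constant $C_2$. Hence $\phi\le\phi(z)-1$ on the sphere of radius $C_2$ about $z$. Concavity along rays gives $\phi(x)\le\phi(z)-\|x-z\|/C_2$ outside that sphere. Together with $M\le C$ and $\|z\|\le\rho$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
(a) Take $N=\lceil(2n)^{1/d}\rceil$ in Example~\ref{ex:bumps}. Let $\sigma_z=1$ exactly when the cube $z$ contains no sample point. At least half of the cubes are empty, almost surely. So $P_n\beta_\sigma=0$ and $P_0\beta_\sigma\ge4c_1n^{-2/d}$, with $c_1$ independent of $m$. Put $\xi=q_m-q-\beta_\sigma$. Then
\begin{align*}
P_n\log(f_\sigma/f_0)&=P_n\xi-\log P_0e^\xi\ \ge\ (P_n-P_0)\xi-C\|\xi\|_\infty^2\\
&\ge4c_1n^{-2/d}+(P_n-P_0)(q_m-q)-C(m^{-4}+N^{-4}).
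\end{align*}
Choose $\kappa$ so that $Cm^{-4}\le c_1n^{-2/d}$. The middle term has standard deviation at most $Cn^{-1/d-1/2}$. Both this and $N^{-4}$ are $o(n^{-2/d})$. So (a) holds with probability tending to one.

\smallskip
(b) On the cube put $\Delta=\log(f/f_0)$ and $g=\max(\Delta,-1)$. Then $|g|\le C$, $\,g\le e^\Delta-1$, and $g^2\le C(e^{\Delta/2}-1)^2$. Consequently
\begin{equation}\label{eq:g}
P_n\Delta\le(P_n-P_0)g\qquad\text{and}\qquad\int g^2\le Ch^2 .
\end{equation}
The function $\Delta$ is concave on each simplex $S$ of Example~\ref{ex:pieces}. Let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates of $S$. For integers $k_0,\dots,k_d\ge0$ define a \emph{cell} and its enlargement in $S$ by
$$D=\{2^{-k_i-1}<\lambda_i\le2^{-k_i}\text{ for all }i\},\qquad D^*=\{2^{-k_i-2}<\lambda_i\le2^{-k_i+1}\text{ for all }i\},$$
and put $v_D=2^{-k_0-\dots-k_d}|S|$. We keep only cells of positive volume. They partition the cube up to a null set, and the sets $D^*$ have bounded overlap. Summing geometric series gives
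\begin{equation}\label{eq:sumv}
\sum_Dv_D^{\,s}\le C_s\,m^{d(1-s)}\qquad\text{for }s>0 .
\end{equation}
For $x\in D$ let $R_x=\{y:|\lambda_i(y)-\lambda_i(x)|\le\lambda_i(x)/2\text{ for all }i\}$. This is a convex subset of $D^*$, symmetric about $x$. Some $\lambda_i(x)$ is at least $1/(d+1)$. Using the other $d$ as coordinates, we find $|D|\le Cv_D$ and $|R_x|\ge cv_D$.

We claim that $|g|\ge c|g(x)|$ on a fixed fraction of $R_x$. Suppose $g(x)<0$. For each $y\in R_x$, concavity gives $\Delta\le\Delta(x)$ at $y$ or at $2x-y$. So $g\le g(x)$ on half of $R_x$. Suppose instead that $g(x)=a>0$. If $\Delta<-a$ on half of $R_x$, then $|g|\ge\min(a,1)\ge ca$ there. Otherwise $\Delta\ge-a$ on half of $R_x$, and $\Delta\ge a/2$ on the image of that half under $y\mapsto\frac34x+\frac14y$. This proves the claim. With $a_D=\sup_D|g|$, it yields $a_D^2v_D\le C\int_{D^*}g^2$, and hence
\begin{equation}\label{eq:suma}
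\sum_Da_D^2v_D\le Ch^2 .
\end{equation}

Let $Z_D=\sup_{\psi\in\cB(D)}|(P_n-P_0)(\psi1_D)|$. If $a_D<1$, then $g=\Delta$ is concave on $D$, so $(P_n-P_0)(g1_D)\le a_DZ_D$. If $a_D\ge1$, then
$$(P_n-P_0)(g1_D)\le a_D(P_n+P_0)(D)\le a_DZ_D+Ca_D^2v_D .$$
Use these bounds for the cells with $v_D\ge1/n$, and use $|g|\le C$ for the others. By \eqref{eq:g}, \eqref{eq:suma} and the Cauchy--Schwarz inequality,
$$P_n\Delta\le C(h^2+hY+V),\quad\text{where}\quad Y^2=\sum_{v_D\ge1/n}\frac{Z_D^2}{v_D},\quad V=\sum_{v_D<1/n}(P_n+P_0)(D).$$
The variables $Y$ and $V$ do not depend on $f$. By \eqref{eq:sumv} and $d\ge5$,
$$\E V\le Cn^{-9/10}\sum_Dv_D^{1/10}\le Cn^{-9/20}=o(n^{-2/d}).$$

To bound $Y$, condition on the number $j$ of sample points in $D$. These points are independent, with a density comparable to the uniform density on $D$. Since $D$ has at most $2d+2$ facets, (A1) and (B4) apply with $\alpha=d/2$. When $nv_D\ge1$ we have $\E j^2\le C(nv_D)^2$, and therefore
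$$\E Z_D^2\le Cn^{-2}\,\E\,j^{2-4/d}+2\operatorname{Var}(j/n)\le Cn^{-2}(nv_D)^{2-4/d}.$$
Now \eqref{eq:sumv} with $s=1-4/d>0$ gives $\E Y^2\le Cn^{-4/d}m^4\le Cn^{-2/d}$. By Markov's inequality, (b) holds with probability at least $3/4$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
For the lower bound use Example~\ref{ex:bumps}. The densities $f_\sigma$ lie between two positive constants on the cube, and $\|\beta_\sigma\|_\infty\le CN^{-2}$. So their pairwise Kullback--Leibler divergences are at most $CN^{-4}$. Since $b$ is not constant,
$$h^2(f_\sigma,f_{\sigma'})\ge c\min_{a\in\R}\int_{[0,1]^d}(\beta_\sigma-\beta_{\sigma'}-a)^2\ge cN^{-4-d}\,\|\sigma-\sigma'\|_1 .$$
For $N^d\geq8$ there are $2^{N^d/8}$ vectors $\sigma$ at pairwise distance at least $N^d/8$. Take $N=\lceil Cn^{1/(d+4)}\rceil$ with $C$ large. Fano's inequality bounds the minimax risk over $\cL_d$, and hence over $\cF_d$, below by $cN^{-4}$.

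For the upper bound we may assume that $n$ is large. Split the sample into two halves. Fix an enumeration of the affine bijections with rational coefficients. Let $T$ be the first one after which the first half has empirical mean and covariance within $1/10$ of $0$ and $I$, in Euclidean and operator norm. Apply Chebyshev's inequality in coordinates in which $f_0$ is isotropic, where (B1) bounds its fourth moments. With probability at least $1-C/n$, the image of $f_0$ under $T$ then satisfies the hypothesis of (B1), and so lies in $\cC(T,A_0)$. Apply the estimator (B3) for this class to the transformed second half, and transform back. By Theorem~\ref{thm:entropy} we may take $\epsilon^2=Cn^{-4/(d+4)}$. Since $h$ is affinely invariant and $h^2\le2$, the risk is at most $C\epsilon^2+C/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mle}]
Fix $f_0\in\cC$, and transform $f_0$, $\hat f_n$ and the sample by an affine map $T$ that makes $f_0$ isotropic. By (B1) and Lemma~\ref{lem:envelope}, the transformed MLE lies in $\cC(T,A)$ with probability at least $1-Cn^{-2}$. By Theorem~\ref{thm:entropy}, the integral in (B2) is at most a constant times
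$$\epsilon^{1/2}\log^{3/4}\tfrac1\epsilon\ \ (\cF_2),\qquad\epsilon^{1-d/4}\ \ (\cL_2\text{ or }d=3),\qquad\log\tfrac1\epsilon\ \ (d=4),\qquad\epsilon^{2-d/2}\ \ (d\ge5).$$
In each case the hypothesis of (B2) holds for large $n$ with $\epsilon^2=Cr_n$. Hence
$$\mathbb P\bigl(h^2(\hat f_n,f_0)>Cr_n\bigr)\le Cn^{-2}.$$
This gives the upper bounds on $R_n$. The almost sure statement follows from the Borel--Cantelli lemma.

Theorem~\ref{thm:minimax} gives the lower bounds for $d\le4$, and also for bounded $n$. Let $d\ge5$, let $n$ be large, and take $f_0$ as in Proposition~\ref{prop:local}. By Lemma~\ref{lem:envelope}, there is a constant $B$, independent of $m$, such that $\hat f_n\le B$ with probability tending to one. For either class, the likelihood of $\hat f_n$ is at least that of the density in (a). So, with probability at least $1/3$, part (b) gives $c_1n^{-2/d}\le C(h^2+hn^{-1/d})$ for $h=h(\hat f_n,f_0)$. This implies $h\ge cn^{-1/d}$.
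\end{proof}

\section{Proof of Theorem 1.3}\label{app:tent}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $\phi$ be as in Section~\ref{sec:shape}, and let $u\in\R^3$ have positive entries. On a wall of type $ij$ put $r=s_{ij}u_i/u_j$. Then
$$(v\cdot u)^2=|v_iv_j|\,u_iu_j\,(r+r^{-1}-2)\ \ge\ |v_iv_j|\,u_iu_j\,(\log r)^2 .$$
By \eqref{eq:hess}, this gives the following inequality of measures:
\begin{equation}\label{eq:pin}
u_iu_j\Bigl(\log s_{ij}-\log\frac{u_j}{u_i}\Bigr)^2\mu_{ij}\ \le\ -u^T(D^2\phi)\,u .
\end{equation}

Suppose that a sequence $\phi^k$ of such functions converges uniformly to $\phi_*$. Then the positive measures $\mu_{ij}^k$ and $-u^T(D^2\phi^k)u$ converge vaguely on $\Omega$ to their counterparts for $\phi_*$. The limit of $\mu_{12}^k$ is Lebesgue measure, and the limits of $\mu_{23}^k$ and $\mu_{31}^k$ have densities at most $3$. For $u=u^\pm$, the limit of the right side of \eqref{eq:pin} vanishes on $\{\pm x_3>0\}$. By the Cauchy--Schwarz inequality we obtain the vague limits
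\begin{equation}\label{eq:nu}
\nu_{12}^k\to-(\log2)\,dx\ \text{ on }\{x_3>0\},\qquad\nu_{12}^k\to(\log2)\,dx\ \text{ on }\{x_3<0\}.
\end{equation}

Choose smooth compactly supported functions $\chi$ on $(-1,1)^2$ and $\zeta$ on $(-1,1)$, with $\int\chi=1$ and with $\zeta=1$ near $0$. For $0<\delta\le1/2$, test \eqref{eq:law} against $\omega(x)=\chi(x_1,x_2)\,\zeta(x_3/\delta)$:
\begin{equation}\label{eq:test}
\int\partial_3\omega\,d\nu_{12}^k=-\int\partial_1\omega\,d\nu_{23}^k-\int\partial_2\omega\,d\nu_{31}^k .
\end{equation}
Since $\partial_3\omega$ vanishes near $x_3=0$, the left side tends to $2\log2$ by \eqref{eq:nu}.

On the right side, $\partial_1\omega$ and $\partial_2\omega$ are bounded independently of $\delta$. They are supported in the compact set $K_\delta=\operatorname{supp}\chi\times[-\delta,\delta]$. By \eqref{eq:pin} with $u=\one$, the integrals $\int_{K_{1/2}}(\log s_{ij})^2d\mu_{ij}^k$ are bounded in $k$. For $ij=23$ and $ij=31$ we have $\limsup_k\mu_{ij}^k(K_\delta)\le C\delta$. The Cauchy--Schwarz inequality now bounds the right side of \eqref{eq:test}, in the limit, by $C\sqrt\delta$. Thus $2\log2\le C\sqrt\delta$ for all small $\delta$, a contradiction.
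\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tent}]
Let $L$ be a Lipschitz constant of $\phi_*$ for the $\ell_1$-norm, and define
$$\psi(x)=\max_{y\in[-1,1]^3}\bigl\{\phi_*(y)-L\|x-y\|_1\bigr\},\qquad x\in\R^3 .$$
The expression in braces is concave and supermodular in $(x,y)$. Partial maximization over a box preserves both properties; see \cite[Theorem 2.7.6]{Topkis98} for the second. So $\psi$ is concave and supermodular. It is also Lipschitz, bounded above, and equal to $\phi_*$ on the cube. We regard it as a function on $\R^d$ that depends on the first three coordinates.

Let $e^{\phi_0}\in\cF_d$ be arbitrary. Choose an interior point $z$ of its support at which $\phi_0$ is differentiable. For $\eta,\delta\in(0,1]$ define $f_{\eta,\delta}\in\cF_d$ by
$$f_{\eta,\delta}(x)\ \propto\ \exp\Bigl(\phi_0(x)+\eta\delta\,\psi\Bigl(\frac{x-z}{\delta}\Bigr)\Bigr).$$
The added term lies between $-C\eta(1+\|x-z\|)$ and $C\eta$. By dominated convergence, $h(f_{\eta,\delta},e^{\phi_0})\to0$ as $\eta\to0$, uniformly in $\delta$. It therefore suffices to show that, for fixed $\eta$ and small $\delta$, the density $f_{\eta,\delta}$ is not a limit of tent densities in $\cF_d$.

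Since $\phi_0$ is differentiable at $z$, there are affine functions $a_\delta$ such that
\begin{equation}\label{eq:blow}
\frac{1}{\eta\delta}\log f_{\eta,\delta}\bigl(z+\delta(y,0)\bigr)-a_\delta(y)\ \longrightarrow\ \phi_*(y)\qquad\text{as }\delta\to0,
\end{equation}
uniformly for $y\in\Omega$. Fix $\delta$ so small that the error is below $\epsilon_0/2$, and that $z+\delta[-1,1]^d$ lies in the interior of the support. Suppose that tent densities $f_k\in\cF_d$ converge to $f_{\eta,\delta}$ in Hellinger distance. Along a subsequence they converge almost everywhere. By concavity, their logarithms then converge uniformly on $z+\delta[-1,1]^d$ \cite[Theorem 10.8]{Rock}. Substitute $f_k$ for $f_{\eta,\delta}$ on the left side of \eqref{eq:blow}. For large $k$ the resulting function on $\Omega$ is supermodular, is a minimum of finitely many affine functions, and is at distance less than $\epsilon_0$ from $\phi_*$. This contradicts Proposition~\ref{prop:gap}. Hence the tent densities are nowhere dense in $\cF_d$.

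Finally, let $f_0$ lie outside their closure. By Theorem~\ref{thm:mle}, $h(\hat f_n,f_0)\to0$ almost surely. So, almost surely, $\hat f_n$ lies outside this closure for all large $n$.
\end{proof}

\end{document}
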